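\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PV}{\mathrm{PV}\!\!}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Principal Value Borel--Pad\'e Summation:\\
Convergence, Counterexamples and a Sharp Threshold for Renormalons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pindor proposed to sum QCD series by principal value integrals of Pad\'e approximants to the Borel transform. He expected convergence whenever the approximants converge in measure. We prove convergence, with an explicit stretched exponential rate, when the discontinuity of the transform changes sign at most once. We disprove the general statement, both for simple poles and for a logarithmic branch point with two changes of sign. For a leading singularity $(1-u)^{-\gamma}$ with non-integer $\gamma>0$ and any discontinuity of one sign, we show that the method converges if and only if $\gamma<2$. For $\gamma>2$ the $n$-th approximation grows at least like $n^{2\gamma-2}$ at every positive coupling, and we find its leading term. The exponent of the pole mass renormalon lies below this threshold, and that of the gluon condensate renormalon lies above it.
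\end{abstract}

\section{Introduction}

Infrared renormalons put singularities on the positive half-axis of the Borel plane, so the perturbation series of QCD are not Borel summable \cite{Ben}. The customary way to give such a series a real value is to take the principal value (PV) of its Borel integral. Pindor \cite{Pin} proposed to replace the Borel transform in this integral by a Pad\'e approximant (PA); see \cite{GGS,Rac} for earlier forms of the idea. He argued that convergence in measure of the PAs makes the integrals converge when the transform has only poles on the half-axis. He conjectured the same for branch points and tested this numerically on $\log(1-u)$.

A small example shows that the strength of the singularity matters. The $[1/2]$ approximant to $(1-u)^{-\gamma}$, $\gamma>0$, has the denominator
\[
1-\tfrac23(\gamma+1)u+\tfrac16\gamma(\gamma+1)u^2 ,
\]
with discriminant $\frac29(\gamma+1)(2-\gamma)$. For $\gamma>2$ its poles are complex, and the path of integration runs between them.

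Jentschura \cite{Jen} saw such poles numerically in a model with $\gamma=3.3$ (in our notation) and advocated a contour that goes around them. Costin and Dunne \cite{CD} found the large-order error of Borel--Pad\'e summation for a pure power with its cut on the negative half-axis, where the PAs are ratios of Jacobi polynomials. There are also general theorems on the convergence of the PAs themselves, in measure or away from the cuts \cite{Nut,Sta,DD}. These do not control an integral that runs through the poles. We know of no earlier proof or disproof of Pindor's two statements.

In Section 2 we prove convergence for discontinuities with at most one change of sign. In Section 3 we show that both statements are false in general, and that two changes of sign are enough for failure. Section 4 contains the main result, the threshold $\gamma=2$ and the law of divergence above it. In Section 5 we compare the threshold with two QCD exponents.

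\section{Borel transforms with at most one change of sign}

Let $g(u)=\sum f_iu^i/i!$ be the Borel transform of a real series $\sum f_ix^i$. Fix an integer $j\ge0$ and assume that
\begin{equation}\label{rep}
g(u)=\sum_{i<j}\frac{f_i}{i!}u^i+u^jG(u),\qquad
G(u)=\Big\langle T,\frac1{1-ut}\Big\rangle .
\end{equation}
Here $T$ is a real distribution whose support is an infinite subset of $I=[a,1]$, with $a\le0$. Thus $g$ is analytic in the plane cut along $[1,\infty)$ and, if $a<0$, along $(-\infty,1/a]$. Where $T$ has a continuous density $w$, we have $\im G(u+i0)=\pi w(1/u)/u$, so $T$ encodes the discontinuity.

For $x>0$, the PV sum and its approximations are
\begin{align}
\E(x)&=\re\frac1x\int_0^{\infty e^{i\theta}}e^{-u/x}g(u)\,du,\qquad 0<\theta<\pi/2,\\
\E_n(x)&=\frac1x\,\PV\int_0^\infty e^{-u/x}\,[n+j-1/n]_g(u)\,du .
\end{align}
The first does not depend on $\theta$ and is the function $\re\Phi$ of \cite{Pin}. The second is the real part of the integral along a path passing just above the real poles. We take this as the definition when a real pole is multiple.

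The PA to $g$ is obtained from (\ref{rep}) by replacing $G$ with $G_n=[n-1/n]_G$. Put $z=1/u$, $G=zF(z)$ and $G_n=zF_n(z)$. Then $F_n=P/Q$, where $Q\ne0$ is any real polynomial of degree at most $n$ with
\begin{equation}\label{orth}
\langle T,t^iQ\rangle=0\quad(0\le i<n),\qquad
P(z)=\Big\langle T,\frac{Q(z)-Q(t)}{z-t}\Big\rangle .
\end{equation}
By orthogonality, for every polynomial $S\neq0$ of degree at most $n$,
\begin{equation}\label{err}
F(z)-F_n(z)=\frac1{Q(z)S(z)}\Big\langle T,\frac{Q(t)S(t)}{z-t}\Big\rangle .
\end{equation}

\begin{theorem}\label{conv}
Suppose that $qT$ is a positive measure for a real polynomial $q\neq0$ of degree at most one. Then, locally uniformly in $x>0$,
\[
\E_n(x)-\E(x)=
\begin{cases}
O\big(n^{j+4}\exp[-\frac32(4n^2/x)^{1/3}]\big),& a=0,\\[1mm]
O\big(n^{j+4}\exp[-2|a|^{-1/4}(n/x)^{1/2}]\big),& a<0 .
\end{cases}
\]
\end{theorem}

No smoothness is assumed, so any mixture of poles and cuts is allowed. For positive $T$, convergence without a rate also follows from the classical convergence of Gaussian quadrature. The proof uses a standard property of quasi-Gaussian rules. Let $C_d$ be the Chebyshev polynomial of degree $d$ for $I$, with maximum modulus $1$ on $I$.

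\begin{lemma}\label{quad}
Let $\sigma$ be a positive measure on $I$ with infinite support. Let $U$ be a real polynomial of degree $N$, $\sigma$-orthogonal to all polynomials of degree at most $N-2$. Then the zeros of $U$ are real and simple, and for $1\le d<N$
\[
\Big|\frac1{U(z)}\int\frac{U(t)\,d\sigma(t)}{z-t}\Big|\le\frac{2\sigma(I)}{\delta(z)|C_d(z)|^2},
\]
where $\delta(z)$ is the distance from $z$ to the union of $I$ and these zeros.
\end{lemma}

\begin{proof}
$U$ is a real combination of two consecutive orthogonal polynomials, so its zeros are real and simple \cite[\S3.3]{Sze}. The interpolatory rule $\sigma'$ with these nodes is exact up to degree $2N-2$. Applying it to the squares of the Lagrange polynomials shows that its weights are positive.

The quantity to be estimated is $\int(z-t)^{-1}d(\sigma-\sigma')$. We may multiply the integrand by $C_d(t)^2/C_d(z)^2$, since this changes it by a polynomial of degree $2d-1$. Now use $\int C_d^2\,d\sigma'=\int C_d^2\,d\sigma\le\sigma(I)$.
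\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
With $\sigma=qT$, the polynomial $Q$ is $\sigma$-orthogonal to all degrees up to $n-2$. So it has degree $n-1$ or $n$, and Lemma \ref{quad} applies with $U=Q$ and $d=n-2$. All poles of $G_n$ are real, and we may rotate the path:
\begin{equation}\label{ray}
\E(x)-\E_n(x)=\re\frac1x\int_0^{\infty e^{i\theta}}e^{-u/x}u^j(G-G_n)\,du .
\end{equation}
Let $h$ be the Green function of the complement of $I$ with pole at infinity, so that $|C_d|\ge\sinh(dh)$. On the ray $u=re^{i\theta}$ we have $\delta(z)\ge|z|\sin\theta$, while $|q(z)|$ and $h(z)$ are at least $c/(1+r)$. Taking $S=q$ in (\ref{err}) gives
\begin{equation}\label{bound}
|G(u)-G_n(u)|\le C(1+r)^3e^{-2dh(z)} .
\end{equation}
The part $r>n$ of (\ref{ray}) is therefore exponentially small in $n$.

If $a=0$, take $\theta=\pi/3$. Then $h=2\re\operatorname{arsinh}\sqrt{-z}=r^{-1/2}+O(r^{-3/2})$, so $h\ge(r+r_1)^{-1/2}$ on the whole ray for some constant $r_1$. Minimizing over $r+r_1$,
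\[
\frac r{2x}+2dh\ge\frac32\Big(\frac{4d^2}x\Big)^{1/3}-\frac{r_1}{2x}.
\]
If $a<0$, take $\theta=\pi/4$. Then $h=|a|^{-1/2}|\im z|+O(|z|^2)$, so $h\ge(2|a|)^{-1/2}/(r+r_1)$ and
\[
\frac r{\sqrt2\,x}+2dh\ge2|a|^{-1/4}\Big(\frac dx\Big)^{1/2}-\frac{r_1}{\sqrt2\,x}.
\]
Integration over $r\le n$ finishes the proof.
\end{proof}

Theorem \ref{conv} covers both sequences tabulated in \cite{Pin} for $\log(1-u)$. They correspond to $j=1,2$ and $T=-t^{j-1}dt$ on $[0,1]$.

The exponent for $a=0$ cannot be improved. For $g=G=(1-u)^{-1/2}$, the polynomial $Q$ is $C_n$, and $G-G_n=2G/(e^{2nH}+1)$ with $H=2\operatorname{arsinh}\sqrt{-z}$. Put $\lambda=(4n^2/x)^{1/3}$ and $u=x\lambda e^{i\pi/3}v$ in (\ref{ray}). Locally uniformly in $v>0$,
\[
u/x+2nH=\lambda e^{i\pi/3}(v+2v^{-1/2})+(3xv^{3/2})^{-1}+O(1/\lambda).
\]
By (\ref{bound}) only a neighbourhood of $v=1$ matters, and Laplace's method gives
\[
\E(x)-\E_n(x)=4\sqrt{\frac\pi{3x}}\;e^{-1/(3x)}e^{-3\lambda/2}\Big[\sin\frac{3\sqrt3\,\lambda}2+o(1)\Big].
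\]
The exponent is half of the one found in \cite{CD} for a cut on the negative half-axis.

\section{Poles and weak branch points: two counterexamples}

In both examples two conjugate poles of a PA pinch the path of integration. Planting poles in PAs is an old device \cite{Wal}, and weights with two changes of sign were used by Stahl to produce spurious poles \cite{Sta2}.

We first record a continuity property. Suppose that $F_n$, in lowest terms, has $n$ simple non-zero poles. Then (\ref{orth}) has no solution of degree less than $n$, so its Hankel matrix is invertible. Under a small real change of the first $2n$ moments of $T$, the poles and residues move continuously, and the real poles stay real. Hence $\E_n(x)$ is jointly continuous in $x$ and these moments.

For a family of transforms depending on a parameter, let $\Omega_l$ be the interior of the set of parameters for which
\[
\min_{1/l\le x\le l}|\E_n(x)|>l\quad\text{for some }n .
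\]
If $\Omega_l$ is dense for every $l=1,2,\dots$, Baire's theorem gives a dense $G_\delta$ set of parameters for which $\E_n(x)$ is unbounded at every $x>0$.

\begin{theorem}\label{poles}
Fix $1\le u_1<u_2<\cdots\to\infty$ and let $G^w(u)=\sum_iw_i/(1-u/u_i)$. For a dense $G_\delta$ set of real sequences $w\in\ell^1$, the sequence $\E_n(x)$ is unbounded at every $x>0$.
\end{theorem}

These functions are meromorphic in the plane, so their PAs converge in measure \cite{Nut}. Theorem \ref{poles} therefore disproves the assertion in Section 2 of \cite{Pin}.

\begin{proof}
Let $w$ have its first $n-2$ entries non-zero and the others zero. As $n$ varies, such sequences are dense in $\ell^1$. The function
\[
R_\eta(u)=G^w(u)+\frac{\sqrt\eta}{(u-\frac12)^2+\eta^2},\qquad \eta>0,
\]
has $n$ simple poles and vanishes at infinity. Its first $2n$ Taylor coefficients differ from those of $G^w$ by $O(\sqrt\eta)$. Solving a Vandermonde system for the first $2n$ entries, we find $w'=w+O(\sqrt\eta)$ such that $G^{w'}$ and $R_\eta$ share these coefficients.

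Then $R_\eta$ is the $[n-1/n]$ approximant to $G^{w'}$. As $\eta\to0$, its last term contributes $(\pi+o(1))2^{-j}x^{-1}e^{-1/(2x)}\eta^{-1/2}$ to $\E_n(x)$, and the other contributions do not depend on $\eta$. By the continuity property, $w'\in\Omega_l$ for small $\eta$.
\end{proof}

\begin{theorem}\label{two}
Let $\sigma$ be any positive measure with support $[0,1]$, and let $T=q\sigma$ with $q=(t-c_1)(t-c_2)$. For all $(c_1,c_2)\in(0,1)^2$ the PAs converge to $g$ in planar measure on bounded sets. For a dense $G_\delta$ set of $(c_1,c_2)$, the sequence $\E_n(x)$ is unbounded at every $x>0$.
\end{theorem}

For $\sigma=dt$ we get
\[
G(u)=-\frac{(1-c_1u)(1-c_2u)}{u^3}\log(1-u)-\frac1{u^2}-\frac{\frac12-c_1-c_2}u .
\]
Here $(u-1)g(u)\to0$ at the branch point, so the hypotheses of the conjecture in Section 4 of \cite{Pin} hold. Its conclusion fails.

\begin{proof}
Let $p_n$ be the monic orthogonal polynomials of $\sigma$. By interlacing, $r_n=p_n/p_{n+1}$ is the Cauchy transform of a probability measure on $[0,1]$. Condition (\ref{orth}) says that $qQ$ lies in the span of $p_n,p_{n+1},p_{n+2}$. By the three-term recurrence, this means
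\[
qQ=b\,p_n-\ell\,p_{n+1},\qquad b\in\mathbb R,\quad\deg\ell\le1 .
\]

Put $\Delta_n(z)=p_n(z)^{-1}\int p_n\,d\sigma/(z-t)$. By Lemma \ref{quad}, $\Delta_n\to0$ locally uniformly off $[0,1]$. Formula (\ref{err}) with $S=1$ reads
\[
F-F_n=q\,\frac{b\,r_n\Delta_n-\ell\Delta_{n+1}}{b\,r_n-\ell}.
\]
Normalize the coefficients of $(b,\ell)$ to a unit vector. Every subsequence has a further one along which $b$, $\ell$ and $r_n$ converge. The limit of $r_n$ behaves like $1/z$ at infinity, so the limit of the denominator is not identically zero. Along this subsequence $F_n\to F$ almost everywhere. This proves convergence in measure.

Now take disjoint open intervals $J_1,J_2\subset(0,1)$. Choose $n$ so that each contains two consecutive zeros of $p_{n+1}$ \cite[\S6.1]{Sze}. Let $\ell_\eta$ be the real linear polynomial that interpolates $r_n$ at $2\pm i\eta$, and let $\ell_0$ be the tangent at $2$. Since $r_n'(2)<0$, the polynomial $W_\eta=p_n-\ell_\eta p_{n+1}$ has degree $n+2$ for small $\eta\ge0$.

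It vanishes at $2\pm i\eta$, and it alternates in sign at the zeros of $p_{n+1}$. So its other zeros are simple, one in each of the $n$ gaps between the zeros of $p_{n+1}$. Let $c_i(\eta)$ be the zero in a fixed gap contained in $J_i$. For these parameters, $Q=W_\eta/q$ solves (\ref{orth}).

The polynomials $P$ and $Q$ have no common zero, even at $\eta=0$. Indeed, if $y$ were one, then $\tilde Q=Q/(t-y)$ would satisfy $\langle T,\tilde Q\rangle=P(y)=0$. Together with (\ref{orth}), this makes $q\tilde Q$ $\sigma$-orthogonal to all degrees up to $n$. So $q\tilde Q$ would be a non-zero multiple of $p_{n+1}$, which is impossible because $p_{n+1}(c_1)\ne0$.

Thus for real $u$ near $\frac12$ we have $G_n(u)=\varphi_\eta(u)/|1-(2+i\eta)u|^2$, where $\varphi_\eta\to\varphi_0$ uniformly and $\varphi_0(\frac12)\neq0$. This neighbourhood contributes a term of exact order $1/\eta$ to $\E_n(x)$. The remaining poles tend to distinct real points, so the rest of the PV integral stays bounded. Hence $(c_1(\eta),c_2(\eta))\in\Omega_l\cap(J_1\times J_2)$ for small $\eta>0$.
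\end{proof}

\section{Strong branch points in the Borel transform}

The failures in Section 3 come from spurious poles and concern subsequences. A strong branch point makes the whole sequence diverge, with no spurious poles at all.

Let $\gamma>0$ be a non-integer, and put $k=\lfloor\gamma\rfloor$ and $\beta=k+1-\gamma\in(0,1)$. We use the variable $s=1-t$ and assume that
\begin{equation}\label{hyp}
\begin{gathered}
G(u)\sim A(1-u)^{-\gamma}\quad(u\uparrow1),\qquad A\ne0,\\
\sigma=s^kT\ \text{ is a measure of one sign.}
\end{gathered}
\end{equation}
Nothing else is required of the more distant singularities. Define a scale $\eps_n>0$ by
\begin{equation}\label{scale}
\Lambda_n:=\min_{\deg p\le n,\ p(0)=1}\int p(s)^2\,d|\sigma|
=\frac{|A\sin\pi\gamma|}\pi\,\Gamma(\beta)\Gamma(\beta+1)\,\eps_n^\beta .
\end{equation}
Put $e_\alpha(\zeta)={}_0F_1(\alpha+1;-\zeta)=\Gamma(\alpha+1)\zeta^{-\alpha/2}J_\alpha(2\sqrt\zeta)$ and
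\[
m(\zeta)=\frac{\Gamma(1-\gamma)}{\Gamma(1+\gamma)}\frac{e_\gamma(\zeta)}{e_{-\gamma}(\zeta)},\qquad
C(\gamma)=-2\pi\im\sum_{\im\zeta>0}\operatorname{Res}_\zeta m .
\]
By a theorem of Hurwitz \cite[\S15.27]{Wat}, $e_{-\gamma}$ has exactly $k$ zeros outside $[0,\infty)$. They are simple, and $2\lfloor k/2\rfloor$ of them are non-real. In particular the sum is finite.

\begin{theorem}\label{main}
Assume (\ref{hyp}). If $\gamma<2$, then $\E_n(x)\to\E(x)$ at the rate of Theorem \ref{conv}. If $\gamma>2$, the PAs converge to $g$ locally uniformly in the cut plane, but for every $x>0$
\begin{equation}\label{law}
\E_n(x)\sim A\,C(\gamma)\,\frac{e^{-1/x}}x\,\eps_n^{1-\gamma},
\end{equation}
where $C(\gamma)\sin\pi\gamma>0$ and $\eps_n=O(n^{-2})$. For $g=A(1-u)^{-\gamma}$ and any $j$, one has $\eps_n\sim n^{-2}$.
\end{theorem}

The case $\gamma<2$ is Theorem \ref{conv} with $q=\pm s^k$. From now on $\gamma>2$. We first find the limit of the PAs near the branch point, then determine the sign of $C(\gamma)$, and then prove the theorem.

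Multiplying $g$ by a constant, we take $A=\pi/\sin\pi\gamma$. We have $F(1-\zeta)=\langle T,(s-\zeta)^{-1}\rangle$, and $\int d\sigma/(s-\zeta)$ differs from $\zeta^kF(1-\zeta)$ by a polynomial. So $\int d\sigma/(s+r)\sim\pi r^{\beta-1}/\sin\pi\beta$ as $r\downarrow0$. Hence $\sigma$ is positive, and Karamata's Tauberian theorem for Stieltjes transforms gives
\begin{equation}\label{kar}
\sigma([0,s])\sim s^\beta/\beta\qquad(s\downarrow0).
\end{equation}
In (\ref{scale}) take $p=\sin((2n+1)y)/((2n+1)\sin y)$, where $s=(1-a)\sin^2y$. Then $p^2\le\min(1,C/(n^2s))$. This gives $\Lambda_n=O(n^{-2\beta})$, that is, $\eps_n=O(n^{-2})$.

\begin{lemma}\label{limit}
For large $n$, a solution $Q$ of (\ref{orth}), written as a polynomial in $s$, can be chosen so that, locally uniformly in $\zeta\in\mathbb C$,
\[
Q(\eps_n\zeta)\to e_{-\gamma}(\zeta),\qquad
\eps_n^\gamma\,Q(\eps_n\zeta)\,F_n(1-\eps_n\zeta)\to A\,e_{-\gamma}(\zeta)m(\zeta).
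\]
\end{lemma}

\begin{proof}
For $\alpha=\beta,\beta-1,\dots,-\gamma$ put $T^\alpha=s^{\alpha+\gamma}T$, so that $T^{\beta-1}=\sigma$. Let $T^{-\gamma-1}$ be any real distribution with $sT^{-\gamma-1}=T$. We construct polynomials $Q_n^\alpha$ of degree at most $n$, with $Q_n^\alpha(0)=1$ and $T^\alpha$-orthogonal to all degrees below $n$, such that
\begin{align}
Q_n^\alpha(\eps_n\zeta)&\to e_\alpha(\zeta)\quad\text{locally uniformly},\label{MH}\\
c_n^\alpha:=\langle T^{\alpha-1},Q_n^\alpha\rangle&\sim\Gamma(\alpha)\Gamma(\alpha+1)\,\eps_n^\alpha .\label{cn}
\end{align}

\emph{The positive measures.} We use the following case of a theorem of Eichinger, Luki\'c and Woracek \cite[Theorem 1.6]{ELW}, with their limit kernel written in Bessel form. Let $\mu$ be an even positive measure of compact support with $\mu([0,y])\sim y^{2\beta}/(2\beta)$ as $y\downarrow0$. Let $\mathcal K_N$ be its Christoffel--Darboux kernel for degrees below $N$, and define $\delta_N>0$ by $1/\mathcal K_N(0,0)=\Gamma(\beta)\Gamma(\beta+1)\delta_N^{2\beta}$. Then $\delta_{N+1}/\delta_N\to1$ and, locally uniformly in $\mathbb C^2$,
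\begin{equation}\label{elw}
\frac{\mathcal K_N(\delta_Ny,\delta_Nv)}{\mathcal K_N(0,0)}\to
\frac{y\,e_\beta(y^2)e_{\beta-1}(v^2)-v\,e_\beta(v^2)e_{\beta-1}(y^2)}{y-v}.
\end{equation}

By (\ref{kar}), this applies to the even measure whose image under $s=y^2$ is $\sigma$. Its orthogonal polynomials are $Q_n^{\beta-1}(y^2)$ and $yQ_n^\beta(y^2)$, and $\delta_{2n+1}^2=\eps_n$. For $N=2n+1$, the Christoffel--Darboux formula shows that the left side of (\ref{elw}) equals the right side with $e_\alpha$ replaced by $Q_n^\alpha(\eps_n\,\cdot)$.

Setting $v=0$ gives (\ref{MH}) for $\alpha=\beta$. Multiplying by $y-v$ and differentiating in $v$ at $0$ gives it for $\alpha=\beta-1$. Also $\eps_{n+1}/\eps_n\to1$. Finally $c_n^\beta=1/\mathcal K_{2n+1}(0,0)=\Lambda_n$, which is (\ref{cn}) for $\alpha=\beta$.

\emph{Rescaling the distributions.} Let $\alpha\le\beta-1$ and $i=\beta-\alpha$, so that $s^iT^{\alpha-1}=\sigma$. Define
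\[
\langle\tau_n^\alpha,\varphi\rangle=\eps_n^{-\alpha}\langle T^{\alpha-1},\varphi(s/\eps_n)\rangle,\qquad
\sigma_n([0,s])=\eps_n^{-\beta}\sigma([0,\eps_ns]).
\]
By (\ref{kar}), $\sigma_n\to s^{\beta-1}ds$ weakly on bounded intervals, and $\sigma_n([0,s])\le Cs^\beta$. On $s>0$, $\tau_n^\alpha$ is the positive measure $s^{-i}\sigma_n$. Hence
\[
\tau_n^\alpha((B,\infty))\le CB^\alpha,\qquad \int_{s>B}\frac{d\sigma_n}s\le CB^{\beta-1}.
\]
For $0\le l<i$ we also have $\langle\tau_n^\alpha,s^l\rangle=O(\eps_n^{1-\beta})$.

Write $\varphi^\flat$ for $\varphi$ minus its Taylor terms of degree below $i$. For any sequence of polynomials $\varphi_n$ that is locally bounded in $\mathbb C$, we get $\langle\tau_n^\alpha,\varphi_n\rangle=\int s^{-i}\varphi_n^\flat\,d\sigma_n+o(1)$. On $s>1$ the Taylor terms contribute $O(1/s)$ to this integrand. Therefore:
\begin{itemize}
\item[(a)] $\langle\tau_n^\alpha,\varphi_n\rangle=\int_{s>1}\varphi_n\,d\tau_n^\alpha+O(1)$.
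\item[(b)] If $\varphi_n\to\varphi$ and $\sup_n\int_{s>B}|\varphi_n|\,d\tau_n^\alpha\to0$ as $B\to\infty$, then
$\langle\tau_n^\alpha,\varphi_n\rangle\to\int_0^\infty s^{\alpha-1}\varphi^\flat\,ds$.
\end{itemize}
The limits are evaluated by the analytic continuation of Weber's integral \cite[\S13.24]{Wat}. For non-integer $p\le\alpha<0$,
\begin{equation}\label{mel}
\int_0^\infty s^{p-1}\big(e_\alpha(s)-\text{Taylor terms of degree}<-p\big)\,ds
=\frac{\Gamma(p)\Gamma(\alpha+1)}{\Gamma(\alpha+1-p)} .
\end{equation}

\emph{Descent in $\alpha$.} Suppose that (\ref{MH}) holds for some $\alpha\le\beta-1$, and put $\varphi_n=Q_n^\alpha(\eps_n\,\cdot)$. Since $(Q_n^\alpha-1)/s$ has degree below $n$, orthogonality gives $\langle\tau_n^\alpha,\varphi_n^2-\varphi_n\rangle=0$. By (a) and the Cauchy--Schwarz inequality, $X_n=\int_{s>1}\varphi_n^2\,d\tau_n^\alpha$ satisfies $X_n\le C\sqrt{X_n}+C$. So $X_n$ is bounded, and
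\begin{equation}\label{tail}
\int_{s>B}|\varphi_n|\,d\tau_n^\alpha\le CB^{\alpha/2}\qquad(B\ge1).
\end{equation}
Now (b) and (\ref{mel}) with $p=\alpha$ give (\ref{cn}).

If $\alpha>-\gamma$, define for large $n$ the Geronimus transform
\[
Q_n^{\alpha-1}=Q_{n-1}^\alpha-\frac{c_{n-1}^\alpha}{c_{n-1}^{\alpha+1}}\,s\,Q_{n-1}^{\alpha+1}.
\]
Each term is $T^{\alpha-1}$-orthogonal to $s,\dots,s^{n-1}$, and the coefficient gives orthogonality to $1$. After rescaling it tends to $e_\alpha-\zeta e_{\alpha+1}/(\alpha(\alpha+1))=e_{\alpha-1}$. By induction, (\ref{MH}) and (\ref{tail}) hold down to $\alpha=-\gamma$. We take $Q=Q_n^{-\gamma}$.

\emph{The numerator.} With $\varphi_n=Q(\eps_n\,\cdot)$, formula (\ref{orth}) becomes
\[
\eps_n^\gamma\varphi_n(\zeta)F_n(1-\eps_n\zeta)
=\Big\langle\tau_n^{1-\gamma},\frac{\varphi_n(\zeta)-\varphi_n(s)}{s-\zeta}\Big\rangle .
\]
Since $\tau_n^{1-\gamma}=s\tau_n^{-\gamma}$, these polynomials in $\zeta$ are locally bounded, by (a) and (\ref{tail}). The coefficient of $\zeta^l$ is $-\langle\tau_n^{1-\gamma},\psi_n\rangle$, where $s^{l+1}\psi_n$ is $\varphi_n$ minus its Taylor terms of degree at most $l$. By (b), (\ref{tail}) and (\ref{mel}) with $p=-\gamma-l$, it tends to $-\Gamma(-\gamma-l)\Gamma(1-\gamma)/l!$. These are the coefficients of $-\Gamma(-\gamma)\Gamma(1-\gamma)e_\gamma=Ae_{-\gamma}m$.
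\end{proof}

The residues that make up $C(\gamma)$ might be real, or their imaginary parts might cancel. The next lemma excludes this.

\begin{lemma}\label{sign}
$C(\gamma)\sin\pi\gamma>0$ for every non-integer $\gamma>2$.
\end{lemma}

\begin{proof}
All Bessel functions below have the argument $2\sqrt s$, $s>0$. Write $J_\gamma=M\sin\vartheta$ and $Y_\gamma=-M\cos\vartheta$, with $M>0$ and $\vartheta(0+)=0$. Put
\[
\omega=\frac{\pi I_\gamma}{2K_\gamma},\qquad b=\sin\pi\gamma,\qquad \chi=\pi(\gamma-k),
\]
and let $a_i=(i+1)\pi-\chi$ and $b_i=i\pi+\chi$. The connection formulas for $J_{-\gamma}$ and $I_{-\gamma}$ give
\begin{align*}
\frac{m(s)}b&=\frac{\cot\chi-\cot(\vartheta+\chi)}{s^{\gamma}}
=s^{-\gamma}\sum_{i\ge0}\Big[\frac\vartheta{a_i(a_i-\vartheta)}+\frac\vartheta{b_i(b_i+\vartheta)}\Big],\\
\frac{m(-s)}b&=s^{-\gamma}\frac\omega{b(b+\omega)} .
\end{align*}
Let $R\to\infty$ through the points where $\cos(\vartheta+\chi)=0$. By Hankel's expansion, $m=O(R^{-\gamma})$ on $|\zeta|=R$. The residue theorem in the upper half-disc then gives $C(\gamma)=\lim\PV\int_{-R}^Rm(s)\,ds$. Thus
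\begin{equation}\label{split}
\frac{C(\gamma)}b=\lim_{R\to\infty}\Big(L+\sum_{i\ge0}\big[D_-(a_i)+D_+(b_i)\big]\Big),
\end{equation}
where
\[
D_\pm(\xi)=\PV\int_0^R\frac{s^{-\gamma}\vartheta\,ds}{\xi(\xi\pm\vartheta)},\qquad
L=\PV\int_0^\infty\frac{s^{-\gamma}\omega\,ds}{b(b+\omega)} .
\]
For fixed $R$ the series converges absolutely.

\emph{The positive half-axis.} Let a prime denote $d/d\log s$. The Wronskian gives $\vartheta'=1/(\pi M^2)$, so
\[
s^{-\gamma}\vartheta\,ds=\rho\,d\vartheta,\qquad \rho=\pi s^{1-\gamma}\vartheta M^2 .
\]
The function $\sqrt s\,M^2$ decreases to $1/\pi$ \cite[\S13.74]{Wat}. Hence $M'/M\le-\frac14$ and $\vartheta'^2\le s$.

By Bessel's equation, both $M$ and $M\vartheta$ are positive solutions of $Z''=(\gamma^2/4-s+\vartheta'^2)Z$. For either of them, $w=Z'/Z$ satisfies $w'\le\gamma^2/4-w^2$ on the whole line. This forces $|w|\le\gamma/2$, since otherwise $w$ would blow up at a finite point. Consequently
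\[
(\log\rho)'\le1-\frac\gamma2,\qquad
\big(\log(\vartheta^{1/2}\rho)\big)'\le\frac78-\frac\gamma4,\qquad
(\log\vartheta)'\le\gamma .
\]

The kernels $1/(\xi^2-\vartheta^2)$ and $\vartheta^{-1/2}/(\xi-\vartheta)$ have zero PV integral over $\vartheta>0$, and they change sign once, from $+$ to $-$. So their PV integrals against a non-increasing function are non-negative. We apply this to $\rho$ and to $\vartheta^{1/2}\rho$, both set to zero for $s>R$, and obtain
\begin{equation}\label{pos}
D_-(\xi)+D_+(\xi)\ge0\quad(\gamma>2),\qquad D_-(\xi)\ge0\quad(\gamma\ge\tfrac72).
\end{equation}
Note also that $D_+(\xi)$ is positive and decreasing in $\xi$.

\emph{The negative half-axis.} Put $\nu=(\log\omega)'$. The Wronskian and the recurrence relations give
\begin{equation}\label{nu}
\nu=\frac1{2I_\gamma K_\gamma}=\gamma+\sqrt s\Big(\frac{I_{\gamma+1}}{I_\gamma}+\frac{K_{\gamma-1}}{K_\gamma}\Big),
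\qquad \gamma\le\nu\le\gamma+\frac{2\gamma s}{\gamma^2-1}.
\end{equation}
The product $I_\gamma K_\gamma$ is decreasing \cite{Bar}, so $\nu$ increases. As $s\to0$, both $\omega$ and $\vartheta$ are asymptotic to $\pi s^\gamma/(\Gamma(\gamma)\Gamma(\gamma+1))$. Comparing logarithmic derivatives, we get $\omega\ge\vartheta$.

\emph{Even $k$.} Here $0<b\le a_0$, so $L\ge D_+(a_0)$. Also $b_i<a_{i+1}$. In (\ref{split}) pair $L$ with $D_-(a_0)$, and $D_+(b_i)$ with $D_-(a_{i+1})$. By (\ref{pos}) the total is at least $D_+(b_0)-D_+(a_1)$, which is positive and increases with $R$.

\emph{Odd $k$.} Here $\gamma>3$ and $-1\le b<0$. Every bracket in (\ref{split}) is non-negative by (\ref{pos}), because either $\gamma\ge\frac72$ or $b_i<a_i$. It remains to show that $L>0$.

Define $s_0$ by $\omega(s_0)=|b|$ and put $\nu_0=\nu(s_0)$. Since $\nu$ increases, $\omega/|b|\ge(s/s_0)^{\nu_0}$, and both quantities lie on the same side of $1$. The function $X/(1-X)$ increases on each side of $1$. Hence
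\[
L\ge\frac{s_0^{1-\gamma}}{|b|}\,\PV\int_0^\infty\frac{r^{\nu_0-\gamma}\,dr}{1-r^{\nu_0}}
=\frac{\pi s_0^{1-\gamma}}{|b|\nu_0}\cot\frac{\pi(\nu_0-\gamma+1)}{\nu_0},
\]
which is positive if $\nu_0<2\gamma-2$.

Suppose instead that $\nu_0\ge2\gamma-2$. Then (\ref{nu}) gives $s_0\ge(\gamma-2)(\gamma^2-1)/(2\gamma)$. For $\gamma\ge3$ this implies $s_0\ge4\gamma^2/27>\gamma^2/e^2$ and $s_0\ge(\gamma+1)/3$. We use $\omega=\pi\nu I_\gamma^2$, two terms of the series of $I_\gamma$, and Stirling's bound $\Gamma(\gamma+1)^2\le2\pi\gamma(\gamma/e)^{2\gamma}e^{1/(6\gamma)}$. They give
\[
\omega(s_0)\ge\frac{\pi\nu_0s_0^\gamma}{\Gamma(\gamma+1)^2}\Big(1+\frac{s_0}{\gamma+1}\Big)^2
\ge\frac{\gamma-1}\gamma\cdot\frac{16}9\,e^{-1/(6\gamma)}
\ge\frac{32}{27}\cdot\frac{17}{18}>1 .
\]
This contradicts $\omega(s_0)=|b|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The polynomial $Q$ of Lemma \ref{limit} is $\sigma$-orthogonal to all degrees below $n-k$. So it changes sign at least $n-k$ times in $0<s<1-a$. For large $n$ it also has $k$ zeros $\eps_n(\zeta_i+o(1))$, where the $\zeta_i$ are the zeros of $e_{-\gamma}$ outside $[0,\infty)$. This accounts for all its zeros.

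Write $Q=UV$, where $V$ is monic in $s$ and carries these $k$ zeros. Then $V>0$ for $s\ge0$, $V\to s^k$, and $U$ is the orthogonal polynomial of degree $n-k$ for the positive measure $V\sigma$. Formula (\ref{err}) with $S=s^k$ and Lemma \ref{quad} with $d=n-k-1$ give
\[
|F(z)-F_n(z)|\le\frac{C}{|1-z|^k\,|V(1-z)|\operatorname{dist}(z,I)\,|C_d(z)|^2}.
\]
This proves locally uniform convergence in the cut plane. It also gives (\ref{bound}) on a fixed ray $\arg u=\theta$ for large $n$. So the real part of the Borel integral of the PA along this ray tends to $\E(x)$.

That quantity differs from $\E_n(x)$ by the contribution of the poles in the sector $0<\arg u<\theta$. These lie at $u=1+\eps_n(\zeta_i+o(1))$ with $\im\zeta_i>0$. By Lemma \ref{limit}, the residues of $G_n$ there are $\eps_n^{1-\gamma}(A\operatorname{Res}_{\zeta_i}m+o(1))$. Therefore
\[
\E_n(x)=\E(x)+o(1)+\frac{e^{-1/x}}x\,\eps_n^{1-\gamma}\big(A\,C(\gamma)+o(1)\big),
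\]
and Lemma \ref{sign} gives (\ref{law}).

For $g=A(1-u)^{-\gamma}$, $T$ is the finite part of $\pi^{-1}A\sin(\pi\gamma)\,t^{\gamma+j-1}(1-t)^{-\gamma}$ on $[0,1]$. So $\sigma$ is a Jacobi weight. Comparing (\ref{MH}) for $\alpha=\beta-1$ with the classical Mehler--Heine formula \cite[\S8.1]{Sze} gives $\eps_n\sim n^{-2}$.
\end{proof}

\section{Two QCD renormalons}

Let $\beta_0=11-\frac23n_f$ and $\beta_1=102-\frac{38}3n_f$. The exponents of the leading infrared renormalons are fixed by the renormalization group \cite{Ben}. We rescale $u$ and $x$ so that the singularity is at $u=1$.

For the pole mass of a heavy quark, $\gamma=1+\beta_1/(2\beta_0^2)$, which is $113/81$ for $n_f=3$. The PV method converges for every model of this series that satisfies (\ref{hyp}). This goes beyond the range considered in \cite{Pin}, where $(u-1)g(u)$ had to stay finite.

For the gluon condensate renormalon of the Adler function, $\gamma=1+2\beta_1/\beta_0^2$, which is $209/81$ for $n_f=3$. For every model that satisfies (\ref{hyp}), $|\E_n(x)|$ grows at least like $n^{256/81}$. The growing term carries the factor $e^{-1/x}$ of the condensate itself. At weak coupling and low order it is therefore small, and it could be mistaken for a power correction.

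We do not claim that the discontinuities of full QCD have one sign. Our theorems also do not cover the Richardson potential example of \cite{Pin}, whose residues alternate indefinitely.

\section{Conclusions}

Convergence of the PAs, even locally uniform convergence in the cut plane, does not imply convergence of their PV Borel integrals. The integrals do converge, at a stretched exponential rate, when a polynomial of degree at most one makes the discontinuity a positive measure. Degree two already allows failure, either through two changes of sign or through a branch point with $2<\gamma<3$.

For discontinuities of one sign and non-integer $\gamma$, the threshold is exactly $\gamma=2$. Above it the divergence comes entirely from $\lfloor\gamma/2\rfloor$ conjugate pairs of poles that approach the branch point. Removing their contribution restores convergence, as Jentschura's numerical results suggested.

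\end{document}
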